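\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm2}{Theorem}
\newtheorem*{cor2}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Linking and minimal periods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that the Lagrangian of classical mechanics on a Euclidean
  space of large dimension need not admit a periodic motion of
  prescribed minimal period, even if the potential is positive, flat
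  at the origin, and superquadratic at infinity. Thus the second order
  version of Rabinowitz's minimal period conjecture fails for the
  Ambrosetti--Rabinowitz exponent $2+1/\log|q|$. For a constant
  exponent, motions of prescribed minimal period cannot be found with
  an a priori bound on the Morse index.
\end{abstract}

\maketitle


\section{Introduction\label{intro}}

The motions of a particle in a {\bf potential} $V$ on $\R^n$ solve
\begin{equation}
  \label{newton}
  \ddot q=-\nabla V(q).
\end{equation}
Periodic motions are critical points of the Lagrangian action, and
linking is the standard way to detect them. One can prescribe either
the energy or the period. For non-compact energy surfaces the first
problem is treated by van den Berg--Pasquotto--Vandervorst \cite{bpv09}
and Suhr--Zehmisch \cite{sz16}. There it does no harm if the critical
point covers a shorter orbit, because the shorter orbit has the same
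energy. If the period is prescribed, multiple covers are the main
difficulty.

Rabinowitz \cite{rab78} proved that superquadratic Hamiltonian systems
of first or second order have a non-constant $T$-periodic solution for
every $T>0$. He conjectured that $T$ can be realized as the
{\bf minimal period}. Ekeland and Hofer \cite{eh85} confirmed this for
strictly convex Hamiltonians, and Dong and Long \cite{dl97} extended
their method by means of index iteration. For \eqref{newton} without
convexity, Long found a solution of minimal period $T/k$ with
$k\leq n+1$, see \cite{lo94}, and with $k\in\{1,3\}$ if $V$ is even,
see \cite{lo93}. All these results start from a minmax solution of
bounded Morse index. We refer to \cite{xs20,dw26,zh25} for more recent
work under assumptions of monotonicity, symmetry, or partial convexity.

We show that for the Lagrangian of classical mechanics a period can be
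missing altogether.

\subsection{The theorem}

We consider smooth potentials that are {\bf positive} and {\bf flat}
at the origin,
\[
V(q)>0\quad\text{for}\;\;q\neq0,
\label{pos}\tag{POS}
\]
\[
V(q)=o\big(|q|^2\big)\quad\text{as}\;\;q\ra0.
\label{fl}\tag{FL}
\]
The {\bf Ambrosetti--Rabinowitz condition} asks for a constant $\mu>2$
such that
\[
q\cdot\nabla V(q)\geq\mu V(q)\quad\text{for large}\;\;|q|.
\label{ar}\tag{AR}
\]
We will use the weaker condition
\[
q\cdot\nabla V(q)\geq\Big(2+\frac{1}{\log|q|}\Big)V(q)
\quad\text{for large}\;\;|q|,
\label{sq}\tag{SQ}
\]
which still forces $V(q)/|q|^2\ra\infty$.

\begin{thm2}
  There exists $n_0$ with the following property. For all $n\geq n_0$
  and $T>0$ there are a smooth potential $V$ on $\R^n$ satisfying
  \eqref{pos}, \eqref{fl}, \eqref{sq} and an open interval $J\ni T$
  such that no periodic solution of \eqref{newton} has its minimal
  period in $J$. Moreover, $V$ is a quartic polynomial near the origin,
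  and $(\log|q|)^{-2}\Hess V$ converges to a positive multiple of the
  identity as $|q|\ra\infty$.
\end{thm2}

In particular, $V$ is strictly convex outside a compact set and grows
like $|q|^2\log^2|q|$. Linking applies to potentials of this kind, see
Fei \cite{fei02}, and yields non-constant solutions of every period.
For periods in $J$ all of them are multiple covers.

\begin{rem}
  The theorem falls short of the conjecture as Rabinowitz posed it,
  because the potential does not satisfy \eqref{ar} with a constant
  exponent. We do not decide that case; the corollary below is what we
  can prove about it. The proof gives no explicit value of $n_0$.
\end{rem}

The construction makes the linking solution merge into a double cover.
We are only allowed to change the potential, so the system remains
reversible and its action has finite Morse indices. Two observations
provide the necessary freedom. First, if the potential increases with
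a slowly moving coordinate $x$, no periodic motion can stay in that
region. So the potential can be raised there arbitrarily, and no
control over the resulting dynamics is needed. Second, further slow
coordinates act as Lagrange multipliers. They allow us to connect a
given solution to a double cover by a band of solutions of constant
action. A small tilt then lets the critical point slide along the
band. We first remove the brake orbit in this way. This creates
rotating orbits, which are removed afterwards.

Some ingredients are classical. Lemma \ref{rigid} is the virtual period
argument of Mallet-Paret and Yorke \cite{my82}. That period doubling
can obstruct the global continuation of periodic orbits was observed
for general flows in \cite{amy81}. Section \ref{resonance} exploits the
bifurcations of the $1:2$ resonance, cf.\ \cite{dui84}.

Section \ref{solutions} collects perturbation lemmas. The band is built
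in Section \ref{band}. In Section \ref{absorption} we use it to remove
all solutions of minimal period $T$ from a potential with one fast
direction at infinity. In Section \ref{freq} we make all directions
fast and finish the proof.

\subsection{The Morse index}

The {\bf Morse index} of a periodic solution is taken with respect to
the action on loops of the same period.

\begin{cor2}
  Let $n\geq n_0$, $T>0$, and $k\in\mathbb N$. There exists a smooth
  potential on $\R^n$ satisfying \eqref{pos}, \eqref{fl}, \eqref{ar}
  such that every solution of minimal period $T$ has Morse index greater
  than $k$ and leaves the ball of radius $k$.
\end{cor2}

Hence no minmax scheme whose dimension depends only on $n$ and $T$ can
prove the conjecture through an index bound.

\begin{proof}
  Take $V$ from the theorem. Add $f_R(|q|)$, where $f_R$ is smooth and
  convex, vanishes on $[0,R]$, and equals $r^4$ up to a constant for
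  large $r$. The sum satisfies \eqref{ar}, and its Hessian is at least
  $\Hess V$. A solution of minimal period $T$ has to leave the ball of
  radius $R$, so its energy tends to infinity with $R$. It therefore
  crosses any fixed ball along nearly straight lines. Comparing two
  concentric balls, we see that the fraction of time spent in a fixed
  ball tends to zero. Since $\Hess V$ is bounded below and tends to
  infinity, for large $R$ the second variation is negative definite on
  the trigonometric polynomials of degree at most $k$.
\end{proof}


\section{Periodic solutions\label{solutions}}

Multiplying $V$ by a constant rescales time, so we assume $T=2\pi$.
We write $\langle f\rangle$ for the mean of $f$ over $S^1=\R/2\pi\Z$.
The {\bf action} of a loop is
\[
\AAA(q)=\big\langle\tfrac12|\dot q|^2-V(q)\big\rangle.
\]
From now on a {\bf solution} of $V$ is a $2\pi$-periodic solution of
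\eqref{newton}. We identify solutions that differ by a shift or a
reversal of time.

\subsection{Simple solutions and covers}

A solution is {\bf simple} if its minimal period is $2\pi$. Otherwise
it is a {\bf cover}; this includes the constants. It is a
{\bf brake solution} if its velocity vanishes somewhere, in which case
it is even about that time. A {\bf Jacobi field} is a $2\pi$-periodic
solution of the linearized equation. A solution $q$ is
{\bf non-degenerate} if all Jacobi fields are multiples of $\dot q$.
Set
\[
\Sigma_k\xi(t)=\frac1k\sum_{j=1}^k\xi(t+2\pi j/k).
\]
A cover $q$ is {\bf rigid} if there is $k\geq2$ such that
$\Sigma_kq=q$ and $\Sigma_k\xi\neq0$ for all non-zero Jacobi fields
$\xi$. Non-degenerate covers are rigid.

\begin{lem}
  \label{rigid}
  Let $V_{\nu}\ra V$ in $C^2_{\mathrm{loc}}$. If solutions $q_{\nu}$ of
  $V_{\nu}$ converge to a rigid cover $q$, then $q_{\nu}$ is a rigid
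  cover for large $\nu$.
\end{lem}

\begin{proof}
  The difference $\zeta=q_{\nu}(\,\cdot+2\pi/k)-q_{\nu}$ satisfies
  $\Sigma_k\zeta=0$ and $\ddot\zeta+E_{\nu}\zeta=0$. Here $E_{\nu}(t)$
  is the mean of $\Hess V_{\nu}$ along the segment between the two
  points. If $\zeta\neq0$ for infinitely many $\nu$, we normalize and
  pass to a limit. This gives a non-zero Jacobi field of $q$ in the
  kernel of $\Sigma_k$, a contradiction. The same argument applies to
  Jacobi fields of $q_{\nu}$ in the kernel of $\Sigma_k$.
\end{proof}

The proof only uses that the coefficients $E_{\nu}$ converge to
$\Hess V(q)$ in $L^1$.

\subsection{Admissible potentials\label{admissible}}

The {\bf frequencies} of a positive definite quadratic form $Q$ are the
square roots of the eigenvalues of $\Hess Q$. We call $Q$
{\bf non-resonant} if none of them is an integer. A potential is
{\bf asymptotic} to $Q$ if $\nabla(V-Q)=o(|q|)$ at infinity.

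If $Q$ is non-resonant, $\partial_t^2+\Hess Q$ is invertible on loops.
Hence the solutions of $V$ form a compact set. The bound is uniform in
families for which the estimate $o(|q|)$ is uniform. In particular, let
$\chi$ have compact support and equal $1$ near the origin. For large
$R$ the {\bf cut-off} $Q+\chi(q/R)(V-Q)$ has the same solutions as $V$.

We call $V$ {\bf admissible} if it is asymptotic to a non-resonant form
and attains its minimum at a single point, at which $0<\Hess V<1$.
Admissibility persists under the cut-off and under $C^2$-small
perturbations supported in a fixed compact set. A potential that is
asymptotic to a non-resonant form is {\bf good} if all its solutions
are rigid covers. By Lemma \ref{rigid} this persists as well.

\subsection{Slow variables}

Let $V=V(q,z)$ with $z\in\R^m$. We say that $z$ is {\bf slow} if it is
treated as a parameter without kinetic energy. A solution is then a
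critical point of $\AAA(q,z)$ with $z$ constant, that is,
\[
\ddot q=-\nabla_qV(q,z),\qquad\big\langle\nabla_zV(q,z)\big\rangle=0.
\]
Non-degeneracy refers to the Hessian in all variables. Rigidity refers
to the Jacobi fields with $z$ fixed. Lemma \ref{rigid} remains valid.

Suppose that $V(q,z)=V'(q)+Q'(z)$ outside a compact set, where $V'$ is
asymptotic to a non-resonant form and $Q'$ is positive definite. We
regard $V^{\eps}(q,z)=V(q,\eps z)$ as an ordinary potential.

\begin{lem}
  \label{slow}
  For every sequence of solutions $(q,z)$ of $V^{\eps}$ with $\eps\ra0$,
  a subsequence of $(q,\eps z)$ converges to a solution of the slow
  problem. If the limit is a rigid cover, so are almost all members of
  the subsequence. Near a non-degenerate solution of the slow problem
  there is at most one solution for small $\eps$, and it is
  non-degenerate.
\end{lem}

\begin{proof}
  Write $\eps z=\bar Z+\tilde Z$ with $\bar Z$ constant and
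  $\langle\tilde Z\rangle=0$. The equations become
  \[
  \ddot q+\nabla_qV=0,\qquad
  \ddot{\tilde Z}+\eps^2\big(\nabla_zV-\langle\nabla_zV\rangle\big)=0,
  \qquad\langle\nabla_zV\rangle=0.
  \]
  The first bounds $q$, the last bounds $\bar Z$, and the second gives
  $\tilde Z=O(\eps^2)$. The system is smooth in $\eps$ and equals the
  slow problem at $\eps=0$. This gives the first claim. The last claim
  follows since the linearization is injective with closed range on a
  slice to the time shifts. Finally, in the proof of Lemma \ref{rigid}
  the $Z$-component of $\zeta$ has mean zero. It is therefore
  $O(\eps^2\|\zeta\|)$ and disappears in the limit.
\end{proof}

\subsection{Regular loops\label{regular}}

We call a smooth loop $q$ {\bf regular} in the following two cases.
\begin{itemize}
\item {\bf Rotating case:} $q$ is an embedding with nowhere vanishing
  curvature.
\item {\bf Brake case:} $q(t)=c(\cos t)$ for an embedding $c$ of
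  $[-1,1]$ with nowhere vanishing curvature.
\end{itemize}
Let $X$ be the space of all $H^1$-loops in the first case and of the
even ones in the second. Regularity is $C^{\infty}$-open in $X$ and
invariant under affine isomorphisms. A smooth loop in $X$ is regular if
one of its linear projections is. A solution is
{\bf non-degenerate in $X$} if its Jacobi fields in $X$ are multiples
of $\dot q$.

Smooth even functions of $t$ are smooth functions of $\cos t$, see
\cite{wh43}. So in both cases a smooth element of $X$ is a function on
the image of $q$. We extend it to a tubular neighbourhood, constantly
on the normal discs, after prolonging the arc slightly in the brake
case.

If $b\in X$ is smooth and $\langle b\cdot\dot q\rangle=0$, there is a
function $\ell$ near the curve with
\begin{equation}
  \label{ell}
  \nabla\ell\big(q(t)\big)=b(t).
\end{equation}
Indeed, integrate the tangential part of $b$ along the curve and extend
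affinely in the normal directions. This only uses that the curve is
embedded. The function $\ell$ depends smoothly on parameters and is
small if $b$ is. The choice $b=-\ddot q$ makes $q$ a solution.

\begin{lem}
  \label{confined}
  Let $q$ be a regular solution of $V$, or an iterate of a regular loop
  that solves \eqref{newton}. Then $\nabla V\neq0$ along $q$. Every
  solution contained in the image of $q$ equals $q$. Every Jacobi field
  tangent to the curve is a multiple of $\dot q$.
\end{lem}

\begin{proof}
  The normal part of $-\nabla V$ is $|\dot q|^2$ times the curvature
  vector, and $\ddot q\neq0$ at rest points. This gives the first claim.
  It also shows that the speed of a motion along the curve is determined
  by the position, which gives the second. For $\xi=\phi\dot q$ the
  normal part of the Jacobi equation reads $2\dot\phi\,\ddot q^{\perp}=0$.
\end{proof}

\begin{lem}
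  \label{generic}
  Let $V$ be admissible on $\R^n$, $n\geq3$. Suppose that all covers are
  rigid and that there is no simple brake solution. A small perturbation
  preserves these properties and makes the simple solutions
  non-degenerate, hence finite in number. If they are non-degenerate,
  any one of them can be made regular without increasing their number.
\end{lem}

\begin{proof}
  By Lemma \ref{rigid} the properties are open and the set of simple
  solutions is compact. Let $\gamma$ be simple. At a double point the
  two velocities have equal length. They are not equal, and they are not
  opposite, since $\gamma$ would then have a rest point. So $\gamma$ has
  only finitely many double points.

  Suppose a Jacobi field $\xi$ satisfies
  $\langle\nabla P(\gamma)\cdot\xi\rangle=0$ for all compactly supported
  functions $P$. On an arc without double points $\xi$ is then a
  constant multiple of $\dot\gamma$, and so it is everywhere. By
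  compactness, a finite-dimensional family of perturbations $P$ is
  transverse at all simple solutions. Sard's theorem yields
  non-degeneracy.

  To remove the double points, replace the strands through them by
  nearby disjoint arcs that solve \eqref{newton} with the same energy.
  Interpolate along arcs without double points and call the result
  $\tilde\gamma$. On each interpolating arc the small field
  $b=-\ddot{\tilde\gamma}-\nabla V(\tilde\gamma)$ satisfies
  $\int b\cdot\dot{\tilde\gamma}\,dt=0$, because the energies agree. By
  \eqref{ell} a small perturbation supported near these arcs makes
  $\tilde\gamma$ a solution. By general position the embedded loop
  $\tilde\gamma$ is $C^{\infty}$-close to a regular one, and we apply
  \eqref{ell} once more.
\end{proof}


\section{A band of solutions\label{band}}

Let $V$ be admissible and let $\gamma$ be a regular non-degenerate
solution with action $a$. We add ordinary variables $u$ and
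$v=(v_1,v_2)$. Here $v_2\in\R^2$, while $u,v_1\in\R$ in the brake case
and $u,v_1\in\C$ in the rotating case. We also add slow variables
$y\in\R$ and $w\in\R^d$. Write $p=(q,u,v)$ and
\[
V_0(p,y,w)=V(q)+\tfrac12\omega^2\big(|u|^2+|v|^2\big)
+\tfrac12\omega_0^2y^2+\tfrac12|w|^2.
\]
The {\bf frozen problem} at $y$ asks for critical points of the action
in $(p,w)$, with $y$ fixed.

\begin{prop}
  \label{bandprop}
  For suitable $d$ and $\omega,\omega_0\in(0,1)$ there is a continuous
  family of loops $\Gamma_y\in X$, $-y_0\leq y\leq y_1$, with
  $\Gamma_0=(\gamma,0,0)$. It is smooth and consists of regular loops
  for $y<y_1$, and $\Gamma_{y_1}$ doubly covers a regular loop. Near
  \[
  \BB=\big\{(\Gamma_y(t),y,0)\;\big|\;t\in S^1,\;-y_0\leq y\leq y_1\big\}
  \]
  there is a smooth function $\hat V$ with the following properties.
  \begin{enumerate}
  \item[(B1)] $(\Gamma_y,0)$ solves the frozen problem of $\hat V$ at
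    $y$, and is non-degenerate in $X$ if $y<y_1$. Its action is
    $a+\beta(y)$, where $\beta=0$ for $y\geq-y_0/2$ and $\beta'<0$ for
    $y<-y_0/2$.
  \item[(B2)] For $y$ near $y_1$, the frozen solutions near
    $(\Gamma_{y_1},0)$ are $(\Gamma_{y_1},0)$ itself and, if $y<y_1$,
    the solution $(\Gamma_y,0)$. The first is a rigid cover if
    $y\neq y_1$.
  \item[(B3)] $\hat V-V_0\geq c_0y^2$ near $\BB$ for some $c_0>0$, and
    $\hat V=V_0$ along $(\Gamma_0,0,0)$.
  \item[(B4)] For $\kappa>0$, the solution $(\Gamma_0,0,0)$ of
    $\hat V-\kappa y^2$ is non-degenerate in $X$ and has the same index
    in $X$ as it has for $V_0$.
  \end{enumerate}
\end{prop}

The proof occupies this section. The variable $w$ is omitted until
Section \ref{multipliers}.

\subsection{The beginning of the band\label{start}}

We need a loop $\eta\in X$ in the $u$-space and a positive definite
matrix function $C\in X$ such that
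\begin{itemize}
\item the function $\sigma=\langle|\dot\eta|^2\rangle-\frac12|\dot\eta|^2$
  satisfies $2\sigma>C^{-1}\ddot\eta\cdot\ddot\eta$,
\item $-\partial_t^2-C$ is non-degenerate on $X$ with index $\dim u+1$.
\end{itemize}
Here $\dim u$ is the real dimension of the $u$-space. Let $\eps>0$ be
small. In the brake case take $\eta=\cos t+\eps\cos3t$ and $C=2$. Then
\[
2\sigma=6\eps+\big(1+O(\eps)\big)\cos^2t,\qquad
\ddot\eta^2=\big(1+O(\eps)\big)\cos^2t,
\]
and the negative even modes are $1$ and $\cos t$. In the rotating case
take $\eta=\rme^{\rmi t}$ and
$C=1+\eps\,\eta\otimes\eta-2\eps\,\rmi\eta\otimes\rmi\eta$. Then
$2\sigma=1>(1+\eps)^{-1}$. On the modes
$A\rme^{\rmi t}+A'\rme^{-\rmi t}$ the quadratic form of
$-\partial_t^2-C$ equals
\[
\eps\big(-(\mathrm{Re}\,A)^2+2(\mathrm{Im}\,A)^2+\tfrac12|A'|^2\big),
\]
so the operator is non-degenerate of index $3$.

Regard $\eta,\ddot\eta,\sigma,C$ as functions of $q$ near $\gamma$, and
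define
\begin{equation}
  \label{startmodel}
  \hat V=V(q)+\sigma y^2-y\,\ddot\eta\cdot(u-y\eta)
  +\tfrac12C(u-y\eta)\cdot(u-y\eta)+\tfrac12\omega^2|v|^2.
\end{equation}
Since $\dot\sigma+\ddot\eta\cdot\dot\eta=0$, the loops
$\Gamma_y=(\gamma,y\eta,0)$ solve the frozen problem. Their action is
$a$. At $y=0$ the frozen Hessian splits into the blocks of $q$, $u$,
and $v$, so it is non-degenerate in $X$. Fix $y_0>0$ such that this
holds for $|y|\leq y_0$, and call the index $i_0$.

The three middle terms of \eqref{startmodel} form a positive definite
form in $(u,y)$. We take $\omega$ so small that it stays positive
definite after subtracting $\frac12\omega^2|u|^2$.

\subsection{Room above the potential\label{room}}

For a loop $\Gamma$ in the $p$-space set
\[
\KK(\Gamma)=\big\langle|\dot\Gamma|^2\big\rangle
-\max_t\Big(\tfrac12|\dot\Gamma|^2+V_0(\Gamma,0,0)\Big).
\]
If $\Gamma$ is a solution of some potential $\hat V$ with action $a$,
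its energy is $\langle|\dot\Gamma|^2\rangle-a$. Therefore
\begin{equation}
  \label{slack}
  \hat V-V_0(\,\cdot\,,0,0)\geq\KK(\Gamma)-a\qquad\text{along}\;\;\Gamma.
\end{equation}
The same formula defines $\KK$ for each of the components
$q,u,v_1,v_2$, and $\KK(\Gamma)$ is at least the sum of these four
values. We have $\KK(\gamma)=a$. On the last three components $\KK$ is
homogeneous of degree two.

Let $\delta=(\cos2t,\cos4t)$ in the brake case and
$\delta=\rme^{2\rmi t}$ in the rotating case. This loop in the
$v_2$-space doubly covers a regular loop. For $\omega=0$ both
$\KK(\eta)=\min\sigma$ and $\KK(\delta)$ are positive. We fix
$\omega>0$ so small that this remains true.

We also need a $\pi$-periodic symmetric matrix function $C_1\in X$ such
that the kernel of $-\partial_t^2-C_1$ on {\it all} loops in the
$v_1$-space is spanned by a single loop $\alpha\in X$ with
$\alpha(t+\pi)=-\alpha(t)$. In the rotating case take
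$\alpha=\rme^{\rmi t}$ and $C_1=1-\eps\,\rmi\alpha\otimes\rmi\alpha$.
In the brake case take $C_1=c+\eps\cos2t$. The term $\eps\cos2t$
separates the eigenvalues of $\cos t$ and $\sin t$ to first order, so
for a suitable $c$ near $1$ we get an even $\alpha$ close to $\cos t$.
In both cases $(\alpha,\delta)$ is regular.

Now move $(\gamma,y_0\eta,0,0)$ linearly through
\[
(\gamma,R\eta,0,0),\quad(\gamma,R\eta,\alpha,R\delta),\quad
(0,R\eta,\alpha,R\delta),\quad(0,0,\alpha,R\delta),
\]
and then on through the loops $(0,0,s\alpha,R\delta)$ with $s\searrow0$.
All these loops are regular, because either the $q$-component or the
$v$-component is. On the first segment $\KK>a$, since $\KK(\eta)>0$.
On the others
\[
\KK\geq R^2\min\big\{\KK(\eta),\KK(\delta)\big\}-\mathrm{const}.
\]
We fix $R$ so large that $\KK>a$ holds there, including at $s=0$.

\subsection{The end of the band\label{end}}

By \eqref{ell} the loop $R\delta$ is a solution of a potential $P$ near
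its image. Add a multiple of the squared distance to the curve. By
Lemma \ref{confined} this strictly decreases the second variation on
every Jacobi field that is not a multiple of $\dot\delta$. So the
multiples for which $R\delta$ is degenerate are isolated, and we can
assume that $R\delta$ is non-degenerate.

Fix $y_1>y_0+2$ and regard $C_1$ as a function of $v_2$. Near
$\Gamma_{y_1}=(0,0,0,R\delta)$ and $y=y_1$ we set
\begin{equation}
  \label{endmodel}
  \hat V=\tfrac12\Omega^2\big(|q|^2+|u|^2\big)+P(v_2)
  +\tfrac12(C_1+y-y_1)v_1\cdot v_1+\Lambda|v_1|^4+e(y).
\end{equation}
Here $\Omega\notin\Z$ is so large that the $q$-block alone has index at
least $i_0$.

The loop $\Gamma_{y_1}$ solves the frozen problem for all $y$. At
$y=y_1$ its Jacobi fields are spanned by $\dot\Gamma_{y_1}$ and
$\alpha$. For nearby $y\neq y_1$ it is non-degenerate. Perform the
Lyapunov--Schmidt reduction on the slice orthogonal to
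$\dot\Gamma_{y_1}$, cf.\ \cite{cr71}. The time shift by $\pi$ reverses
the coefficient $s$ of $\alpha$. So the reduced action is
\[
g(y)-c_1(y-y_1)s^2-c_2s^4+\ldots,
\]
with $c_1>0$, and $c_2>0$ if $\Lambda$ is large.

Hence the only other frozen solutions nearby form one branch
$\Gamma_y$, where $y_1-y$ is a smooth function of $s^2$ with positive
derivative. They are non-degenerate for $y<y_1$. By uniqueness they lie
in $X$. Their action is smooth in $y$ up to $y_1$, and we choose $e(y)$
so that it equals $a$. After dividing $v_1$ by $s$, the branch converges
in $C^{\infty}$ to $(0,0,\alpha,R\delta)$. For $y<y_1$ close to $y_1$,
the loop $\Gamma_y$ is therefore regular, and it is joined to the path
of Section \ref{room} through regular loops with $\KK>a$.

We parametrize the whole path by $y\in[-y_0,y_1]$, smoothly for $y<y_1$
and keeping the two end pieces. By \eqref{ell} there is a smooth family
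of potentials near the loops $\Gamma_y$ for which these are solutions
of action $a$. This condition is convex. A partition of unity in $y$
therefore gives a function $\hat V$ of this kind that agrees with
\eqref{startmodel} and \eqref{endmodel} near the two ends.

\subsection{Multipliers\label{multipliers}}

It remains to achieve non-degeneracy in between. First add
$\Lambda'\chi(y)$ times the squared distance to the curve $\Gamma_y$.
Here $\chi\geq0$ is supported in $(y_0/2,y_1)$ and equals $1$ wherever
$\hat V$ differs from the two models. This can only increase the index.
For large $\Lambda'$ the index in $X$ is at least $i_0$ for all $y<y_1$.

Choose $y''<y_1$ beyond the support of $\chi$, and work on
$[y_0/2,y'']$. Let $F_y\subset X$ be the space of trigonometric
polynomials of degree at most $m$ that are $L^2$-orthogonal to
$\dot\Gamma_y$. For large $m$ the Hessian is positive definite on the
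higher modes. Eliminate these modes and trivialize $F_y$ orthonormally.
We obtain a smooth path of symmetric $d\times d$ matrices $A_y$ of
index at least $i_0$. They are invertible near both ends, and of index
$i_0$ near $y_0/2$.

The set of $i_0$-dimensional subspaces on which $A_y$ is negative
definite is non-empty. It is connected, since it retracts to the
Grassmannian of the negative eigenspace. As the condition is open, we
can choose such subspaces $N_y$ smoothly, equal to the negative
eigenspace near $y_0/2$. Let $\Pi_y$ be the orthogonal projection to
$N_y^{\perp}$. For large $\lambda$ the form $A_y+\lambda^2\Pi_y$ is
negative on $N_y$ and positive on $N_y^{\perp}$, hence invertible. Near
$y_0/2$ this holds for all $\lambda$. We obtain matrices
$M_y=\lambda(y)\Pi_y$ that vanish near $y_0/2$ and for which
$A_y+M_yM_y^T$ is invertible. Equivalently,
\begin{equation}
  \label{block}
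  \begin{pmatrix}A_y&-M_y\\-M_y^T&-D_y\end{pmatrix}
\end{equation}
is invertible for $D_y=1$.

Close to $y''$, where $A_y$ is invertible, we shrink $M_y$ to zero and
change $D_y$ at the same time so that $D_y+M_y^TA_y^{-1}M_y$ is
unchanged. Then \eqref{block} stays invertible. Beyond $y''$ we extend
$M_y$ by zero and $D_y$ by invertible symmetric matrices. For
$y\leq y_0/2$ we put $M_y=0$ and $D_y=1$.

The columns of $M_y$ are loops $b_j\in F_y$. By \eqref{ell} there are
functions $\ell_j(p,y)$ with gradient $b_j$ and mean zero along
$\Gamma_y$. We add
\[
\sum_jw_j\ell_j(p,y)+\tfrac12D_yw\cdot w
\]
to $\hat V$. Then $(\Gamma_y,0)$ is a frozen solution whose reduced
Hessian is \eqref{block}.

Finally, subtract a small function $\beta(y)$ as in (B1) and choose
$\omega_0$ small. We have (B1) and (B2). Property (B3) follows from
Section \ref{start} for $y\leq y_0/2$, and from \eqref{slack}
otherwise.

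For (B4) we compare indices at $(\Gamma_0,0,0)$. For $V_0$ the
variables $(u,y)$ contribute $\dim u+1$. For $\hat V-\kappa y^2$ the
frozen $u$-block contributes $\dim u+1$, while the action along the
branch is $a+\kappa y^2$ and has a non-degenerate minimum. The other
blocks agree. This proves Proposition \ref{bandprop}.\qed


\section{Absorption\label{absorption}}

\begin{prop}
  \label{absorb}
  Let $V$ be admissible and asymptotic to $Q$. Suppose that all covers
  are rigid and all simple solutions are non-degenerate. Let $\gamma$ be
  a regular solution, and assume that
  \begin{enumerate}
  \item[(i)] $\gamma$ is a brake solution and the only simple solution, or
  \item[(ii)] there is no simple brake solution.
  \end{enumerate}
  Then there is an admissible potential $V'$ on a larger space. It is
  asymptotic to the direct sum of $Q$ and a form with frequencies in
  $(0,1)$. All its covers are rigid, and it has no simple brake solution.
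  In case {\rm(ii)} its simple solutions are non-degenerate and fewer
  than those of $V$.
\end{prop}

We use the notation of Proposition \ref{bandprop} and write $\Gamma_y$
for the triple $(\Gamma_y,y,0)$. We call a solution {\bf relevant} if it
is a cover or lies in $X$ after a time shift. Limits of relevant
solutions are relevant. In case (ii) every solution is relevant.

\subsection{A thin neighbourhood}

Let $\NN$ be a small neighbourhood, in the space of loops, of the
compact set of all $\Gamma_y$ with $-y_0/2\leq y\leq y_1$. By (B1) and
(B2) we can choose it such that every relevant frozen solution of
$\hat V$ in $\NN$ is either some $\Gamma_y$ or a rigid cover. Notice
here that a brake solution near a simple $\Gamma_y$ has a rest point
near $t=0$, so that a small time shift puts it into $X$.

There is a compact neighbourhood $\BB'$ of $\BB$ such that
\begin{itemize}
\item all solutions of $\hat V$ inside $\BB'$ belong to $\NN$,
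\item $\Gamma_0$ is the only solution of $V_0$ inside $\BB'$.
\end{itemize}
Indeed, solutions in shrinking neighbourhoods subconverge to a solution
inside $\BB$. Since $y$ is constant along it, Lemma \ref{confined}
identifies the limit as some $\Gamma_y$. For $\hat V$, criticality in
$y$ gives $\beta'(y)=0$. For $V_0$ it gives $y=0$, and $\Gamma_0$ is
isolated.

By Lemma \ref{confined} the minimum point of $V_0$ does not lie on
$\BB$. After shrinking $\BB'$ we find a function $\theta$ with values in
$[0,1]$ that equals $1$ near $\BB'$. Its support is compact, misses the
minimum point, and lies where (B3) holds. Let $\rho$ be a function with
values in $[0,1]$, with zero set $\BB'$, and equal to $1$ outside the
support of $\theta$.

\subsection{The deformation}

We introduce one more slow variable $x$ and the following smooth
functions of it.
\begin{itemize}
\item $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$, and $\chi=1$ on
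  $[1,\infty)$.
\item $c=0$ on $[0,3]$, $c'<0$ on $(-\infty,0)$, $c'>0$ on $(3,\infty)$,
  and $c=x^2$ outside $(-1,4)$.
\item $h$ is supported in $(-2,4)$, and $h'=1$ on $[-1,2]$.
\item $m$ has values in $[0,1]$, equals $1$ on $(-\infty,4]$, and
  vanishes for large $x$.
\end{itemize}
Fix $K>2y_1$. For $0\leq\kappa<c_0$ and small $\tau\geq0$ define
\begin{align*}
  V_{\kappa,\tau}={}&V_0+\rho\,x^2+(1-\rho)\,c(x)\\
  &+\theta\,m(x)\Big(\chi(x)\big(\hat V-V_0-\kappa y^2\big)
  -\kappa K\chi(x-1)(y_1+1-y)-\tau h(x)\Big).
\end{align*}
We take $|m'|$ so small that $\partial_xV_{\kappa,\tau}>0$ for $x\geq4$.
Outside a compact set $V_{\kappa,\tau}$ equals $V_0+x^2$. Every solution
satisfies
\begin{equation}
  \label{drift}
  \big\langle\partial_xV_{\kappa,\tau}\big\rangle=0.
\end{equation}

\begin{lem}
  \label{middle}
  Let $\kappa>0$ and $\tau\geq0$ be small. A relevant solution of
  $V_{\kappa,\tau}$ with $1\leq x\leq3$ is a rigid cover, unless
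  $\tau=0$, $x=1$, and the solution is $\Gamma_0$.
\end{lem}

\begin{proof}
  Consider counterexamples with $\kappa,\tau\ra0$ and pass to a limit.
  For the limit, \eqref{drift} reads $2x\langle\rho\rangle=0$. So it is
  a relevant solution of $\hat V$ inside $\BB'$, and belongs to $\NN$.
  By Lemma \ref{rigid} it is not a rigid cover. Hence it is some
  $\Gamma_y$, which lies in the interior of $\BB'$.

  Eventually the counterexamples lie in the interior of $\BB'$ too.
  There $V_{\kappa,\tau}-\hat V$ depends only on $(y,x)$, so they are
  frozen solutions of $\hat V$, and therefore of the form $\Gamma_y$.
  The action of $\Gamma_y$ is
  \[
  f(y,x)=a+\beta(y)+\kappa y^2+\kappa K\chi(x-1)(y_1+1-y)+\tau h(x).
  \]
  Both partial derivatives of $f$ have to vanish. At $y=y_1$ this
  follows by continuity of $\langle\partial_y\hat V\rangle$ along the
  branch. For $x\geq2$ we have $\partial_yf\leq\kappa(2y-K)<0$. For
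  $1\leq x<2$ we have $\partial_xf>0$, unless $\tau=0$ and $x=1$. In
  that case $\partial_yf=\beta'+2\kappa y$ vanishes only at $y=0$.
\end{proof}

\subsection{Proof of Proposition \ref{absorb}}

Fix a small $\kappa>0$. We first list the relevant solutions of
$V_{\kappa,0}$.

For $x<0$ and $x>3$ the function $\partial_xV_{\kappa,0}$ has a strict
sign, so there are none. For $0<x<1$ we have
\[
\partial_xV_{\kappa,0}=2x\rho
+\chi'(x)\,\theta\big(\hat V-V_0-\kappa y^2\big).
\]
Both terms are non-negative by (B3). By \eqref{drift} a solution lies in
the zero set of both, where their gradients vanish as well. It is
therefore a solution of $V_0$ inside $\BB'$, hence equal to $\Gamma_0$.
The range $1\leq x\leq3$ is covered by Lemma \ref{middle}.

At $x=0$ we get the solutions of $V_0$, which correspond to those of
$V$. Each of them other than $\Gamma_0$ has
$\langle\partial_x^2V_{\kappa,0}\rangle=2\langle\rho\rangle>0$, and the
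mixed derivatives involving $x$ vanish. So it keeps its non-degeneracy
or rigidity.

Now let $\tau\searrow0$. Relevant solutions of $V_{\kappa,\tau}$
subconverge to the ones just listed. Those near a rigid cover are rigid
covers. Near each non-degenerate simple solution at $x=0$ there is at
most one solution, and it is non-degenerate and not a brake solution.
It remains to exclude solutions near $(\Gamma_0,x)$ with $x\in[0,1]$.

By Lemma \ref{middle} we may assume that such a solution has $x<1$. With
$x$ fixed it solves the problem for
\[
V_0+\chi(x)\big(\hat V-V_0-\kappa y^2\big).
\]
By (B3), $\Gamma_0$ is a solution of this problem, and its Hessian is
non-increasing in $\chi$. By (B4) the Hessians for $\chi=0$ and $\chi=1$
are non-degenerate in $X$ and have the same index. So all Hessians in
between are non-degenerate in $X$, and $\Gamma_0$ is the only relevant
solution nearby. Along $\Gamma_0$, however,
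\[
\partial_xV_{\kappa,\tau}=c'(x)-\tau<0,
\]
which contradicts \eqref{drift}.

On the support of $\theta$ we have
$V_{\kappa,\tau}\geq V_0-O(\kappa+\tau)$, and $V_0$ is bounded away from
its minimum. Elsewhere $V_{\kappa,\tau}=V_0+x^2$. So for small $\kappa$
and $\tau$ the minimum is attained only at the old minimum point, with
$x=0$. We obtain $V'$ by applying Lemma \ref{slow} to the slow variables
$(y,w,x)$.\qed

\subsection{One fast direction}

\begin{prop}
  \label{first}
  There exists $n_0$ such that for all $n\geq n_0$ there is a good
  admissible potential on $\R^n$ whose asymptotic frequencies are
  $\omega_1=3/2$ and $\omega_2,\ldots,\omega_n\in(0,1)$.
\end{prop}

\begin{proof}
  Let $U'(s)=s\,g(s)$, where $g$ is even, $g(0)=1/4$, $g'>0$ on $(0,1)$,
  and $g=9/4$ on $[1,\infty)$. The oscillation of amplitude $r$ in $U$
  has period
  \[
  4\int_0^1\Big(2\int_s^1t\,g(rt)\,dt\Big)^{-1/2}ds.
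  \]
  This function of $r$ has negative derivative and decreases from $4\pi$
  to $4\pi/3$. So $U(q_1)+q_2^2/8$ is admissible and has exactly two
  solutions, the origin and a simple brake solution $(\gamma_1,0)$. Both
  are non-degenerate. By \eqref{ell} a small perturbation replaces the
  second by the regular loop $(\gamma_1,\eps\gamma_1^2)$.

  Apply case (i) of Proposition \ref{absorb} and then Lemma
  \ref{generic}. Finitely many simple solutions remain, all
  non-degenerate and none of them a brake solution. We remove them one
  by one, using Lemma \ref{generic} and case (ii). This defines $n_0$.
  For larger $n$ we add coordinates of frequency $1/2$.
\end{proof}


\section{Raising the frequencies\label{freq}}

From now on no further variables are added. The fast direction of
Proposition \ref{first} is used to speed up all the others.

\subsection{Separation of scales}

A {\bf transition} from $Q_-$ to $Q_+$, both non-resonant, is a good
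potential $V\geq\mathrm{const}\cdot|q|^2>0$ on $\R^n\setminus\{0\}$ that
has the $2$-jet $Q_-$ at the origin and is asymptotic to $Q_+$.

\begin{lem}
  \label{insert}
  Let $V_{\mathrm{out}}$ be a transition from $Q_-$ to $Q_+$. Let
  $V_{\mathrm{in}}$ be good and equal to $Q_-$ outside a compact set.
  For small $\lambda>0$ the potential
  \[
  V_{\mathrm{out}}(q)+\lambda^2(V_{\mathrm{in}}-Q_-)(q/\lambda)
  \]
  is good. It is admissible if $V_{\mathrm{in}}$ is.
\end{lem}

\begin{proof}
  Consider solutions of amplitude $R=\max|q|$ as $\lambda\ra0$. Their
  amplitudes are bounded. If $R/\lambda$ is bounded, we rescale by
  $\lambda$ and apply Lemma \ref{rigid} to $V_{\mathrm{in}}$. If
  $\lambda\ll R\ll1$, rescaling by $R$ gives a non-zero solution of
  $Q_-$, which is impossible.

  In the remaining case a subsequence converges to a non-zero solution
  of $V_{\mathrm{out}}$. This passes through the origin at most finitely
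  often. The Hessians are uniformly bounded near the origin and converge
  away from it. So the coefficients in the proof of Lemma \ref{rigid}
  converge in $L^1$, and that proof applies.

  The minimum is attained at distance $O(\lambda)$ from the origin. There
  the rescaled potential converges to $V_{\mathrm{in}}$ in $C^2$, which
  gives admissibility.
\end{proof}

Let $Q_*$ be a diagonal form that has no integer frequency except
possibly $\omega_1=2$. Then $\partial_t^2+\Hess Q_*$ is invertible on the
kernel of $\Sigma_2$. If $\Hess V$ is uniformly close to $\Hess Q_*$,
the argument of Lemma \ref{rigid} therefore shows that all solutions of
$V$ are rigid covers. Hence for non-resonant $Q_{\pm}$ close to $Q_*$,
the potential $Q_++\chi(q)(Q_--Q_+)$ is a transition, where $\chi$ is a
fixed cut-off function.

Together with Lemma \ref{insert} and the cut-off of Section
\ref{admissible}, this lets us change the asymptotic frequencies of a
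good admissible potential in finitely many small steps. Any path with
non-resonant end points is allowed along which no frequency is an
integer, except that $\omega_1$ may pass through $2$.

\subsection{The $1:2$ resonance\label{resonance}}

\begin{lem}
  \label{crossing}
  Let $Q_*$ be diagonal with $\omega_1=2$, $\omega_2=1$, and no other
  integer frequency. Arbitrarily close to $Q_*$ there are diagonal forms
  $Q_{\pm}$ and a transition from $Q_-$ to $Q_+$, where $\omega_2<1$ for
  $Q_-$ and $\omega_2>1$ for $Q_+$.
\end{lem}

\begin{proof}
  We take $V=Q_*+\eps\Phi$ with
  \[
  \Phi=\phi(q_1)\psi(q_2)+U_1(q_1)+U_2(q_2),\qquad
  \psi(s)=\tfrac12\log(1+s^2).
  \]
  Here $\phi$ is bounded, $|\phi'|\leq1$, and $\phi(s)=s$ on a large
  interval about $0$. Further, $U_j(0)=0$ and $U_j'(s)=s\,g_j(s)$ with
  $g_j$ even. As $|s|$ grows, $g_1$ decreases strictly from a positive
  value until it reaches a negative constant. Likewise $g_2$ increases
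  from a negative value to a positive constant, and $g_2<0$ on $[-1,1]$.
  This determines $Q_{\pm}$.

  Let $\RR$ be the space of solutions of $Q_*$ and let $\bar\Phi$ be the
  mean of $\Phi$ on $\RR$. After a time shift an element of $\RR$ reads
  \[
  q_1=A\cos2t+A'\sin2t,\qquad q_2=b\cos t,\qquad b\geq0.
  \]
  Put $r=|(A,A')|$ and $\bar U_j(r)=\langle U_j(r\cos t)\rangle$. Then
  $\bar U_1'$ is positive on some interval $(0,r_1)$ and negative beyond.
  Similarly $\bar U_2'$ is negative on some $(0,b_2)$ with $b_2>1$, and
  positive beyond. Both derivatives grow linearly in absolute value.

  At a critical point of $\bar\Phi$ we have $|\bar U_1'(r)|\leq\psi(b)$
  and $|\bar U_2'(b)|\leq r$. This bounds $r$ independently of $\phi$. We
  choose $\phi$ last, so that $\phi(s)=s$ on the relevant range. There
  \[
  \bar\Phi=A\,\hat\psi(b)+\bar U_1(r)+\bar U_2(b),\qquad
  \hat\psi(b)=\big\langle\psi(b\cos t)\cos2t\big\rangle
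  =\Big\langle\frac{b^2\cos^2t\,\sin^2t}{1+b^2\cos^2t}\Big\rangle.
  \]
  The quotient $\hat\psi'(b)/b$ is positive, including at $b=0$.
  Multiplying first $U_1$ and then $U_2$ by small positive constants, we
  arrange that
  \[
  \max\bar U_1'<\hat\psi(1),\qquad
  r_1\hat\psi'+\bar U_2'>0\;\;\text{on}\;\;(0,\infty),\qquad
  |g_2(0)|<r_1/2.
  \]

  Consider a critical point with $b>0$. The equations for $A$ and $A'$
  give $A'=0$, $A\neq0$, and
  $\hat\psi(b)=-\mathrm{sign}(A)\,\bar U_1'(|A|)$. If $A<0$, then $b<1$
  and $\partial_b\bar\Phi=A\hat\psi'+\bar U_2'<0$. If $A>0$, then $A>r_1$
  and $\partial_b\bar\Phi>0$. Both are impossible. So all critical points
  have $b=0$ and $r\in\{0,r_1\}$. After a time shift, the Hessian of
  $\bar\Phi$ on the variations $q_2=\mathrm{Re}(z\rme^{\rmi t})$ is
  \begin{equation}
    \label{oddblock}
    \tfrac14r\,\mathrm{Re}\,z^2+\tfrac12g_2(0)|z|^2.
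  \end{equation}
  It is non-degenerate for both values of $r$.

  A solution $q$ of $V$ is within $O(\eps\|q\|)$ of $\RR$, and
  $\nabla\Phi(q)$ is $L^2$-orthogonal to $\RR$. As $\eps\ra0$ the
  solutions stay bounded, because the quadratic part of $\Phi$ at
  infinity is non-degenerate on $\RR$. So they subconverge to critical
  points of $\bar\Phi$, which are $\pi$-periodic. Suppose they are not
  rigid covers. As in Lemma \ref{rigid}, with $k=2$, we get normalized
  loops $\zeta$ with $\Sigma_2\zeta=0$ that solve
  $\ddot\zeta+(\Hess Q_*+\eps E)\zeta=0$, where $E$ converges to
  $\Hess\Phi$ along the limit. They subconverge to a non-zero element of
  $\RR$ in the kernel of \eqref{oddblock}, a contradiction. So $V$ is good
  for small $\eps$. It is bounded below by a positive multiple of $|q|^2$
  because $|\Phi|\leq\mathrm{const}\cdot|q|^2$.
\end{proof}

We start from Proposition \ref{first} and apply Lemma \ref{crossing}
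with each of $q_2,\ldots,q_n$ in the role of $q_2$. In between we adjust
the frequencies by small steps. We arrive at a good admissible potential
that is asymptotic to the diagonal form $Q$ with frequencies
\[
\omega_j=\tfrac54+d_j,\qquad d_j=\frac{j}{2n},\qquad j=1,\ldots,n.
\]

\subsection{The origin\label{origin}}

Translate the minimum point to the origin and subtract the minimum
value. After a $C^2$-small perturbation the potential equals a quadratic
form $Q_0$ near the origin, with frequencies below $1$. It is now a
transition from $Q_0$ to $Q$.

Let $H(s)$ be convex with $0<H'\leq1$ for $s>0$. Let it be a positive
multiple of $s^2$ plus a constant near $0$, and equal to $s$ for large
$s$. We can make $sH''(s)$ as small as we like, and then
$0\leq\Hess(H\circ Q_0)<1$. By Wirtinger's inequality there are no
non-zero Jacobi fields of mean zero. Hence the solutions of $H\circ Q_0$
are constant and rigid.

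Insert $H\circ Q_0$ by Lemma \ref{insert}, subtract the value at the
origin, and cut off at infinity. We obtain a good potential $V_*$ that
satisfies \eqref{pos}, is a multiple of $Q_0^2$ near the origin, and
equals $Q$ outside a compact set.

\subsection{Infinity}

Let $\phi$ be smooth and non-decreasing, with $\phi=5/4$ on
$(-\infty,1]$ and $\phi(s)=s$ for $s\geq2$. Put
$\lambda(r)=\phi(\eps\log r)$ and
\[
V_{\eps}(q)=V_*(q)-Q(q)
+\frac12\sum_j\big(\lambda(|q|)+d_j\big)^2q_j^2.
\]
Then $V_{\eps}\geq V_*$, with equality for $|q|\leq\rme^{1/\eps}$. For
large $|q|$ we have $\lambda=\eps\log|q|$ and
\[
q\cdot\nabla V_{\eps}-2V_{\eps}=\eps\sum_j(\lambda+d_j)q_j^2
\geq\frac{2\eps}{\lambda+1/2}\,V_{\eps}\geq\frac{V_{\eps}}{\log|q|}.
\]
Moreover $(\log|q|)^{-2}\Hess V_{\eps}\ra\eps^2$. The following lemma
therefore completes the proof of the theorem.

\begin{lem}
  For small $\eps$, no periodic motion in $V_{\eps}$ has a minimal period
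  $T$ with $|T-2\pi|\leq\eps$.
\end{lem}

\begin{proof}
  Suppose there are such motions $q$ for a sequence $\eps\ra0$, and put
  $R=\max|q|$. If $R$ stays bounded, we rescale time and contradict Lemma
  \ref{rigid} for $V_*$. So we can assume $R\ra\infty$. Write
  $\lambda=\lambda(R)$ and $\Omega=\mathrm{diag}(\lambda+d_j)$.

  The functions $\phi'$ and $\phi''$ are bounded and $V_*-Q$ has compact
  support. For $|p|\leq R$ this gives
  \begin{equation}
    \label{hess}
    \big|\Hess V_{\eps}(p)-\Omega^2\big|\leq
    \mathrm{const}\cdot\big(\eps+R^{-1/2}\big)\,\lambda\,\big(R/|p|\big)^{1/2}.
  \end{equation}
  Integration along rays yields
  $|\nabla V_{\eps}(p)-\Omega^2p|=o(\lambda R)$.

  At most one frequency $\lambda+d_j$ is within $1/(8n)$ of a number
  $2\pi m/T$ with $m\in\Z$. If there is one, then $m\geq2$, since
  $\lambda\geq5/4$. Let $\zeta$ be a $T$-periodic solution of
  $\ddot\zeta+\Omega^2\zeta=f$. We claim that
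  \begin{equation}
    \label{linear}
    |\zeta-\zeta_0|+\lambda^{-1}|\dot\zeta-\dot\zeta_0|
    \leq\mathrm{const}\cdot\lambda^{-1}\|f\|_{L^1},
  \end{equation}
  where $\zeta_0=A\cos(2\pi mt/T+\vartheta)\,e_j$ for some $A$ and
  $\vartheta$, and $\zeta_0=0$ if there is no such frequency. Indeed, for
  a component of frequency $\omega$ put $z=\dot\zeta+\rmi\omega\zeta$.
  Then $\rme^{-\rmi\omega t}z$ varies by at most $\|f\|_{L^1}$ over a
  period. Periodicity gives
  $|z(0)|\,|\rme^{\rmi\omega T}-1|\leq\|f\|_{L^1}$. These two estimates
  imply \eqref{linear}.

  Apply \eqref{linear} to $q$, for which $\|f\|_{L^1}=o(\lambda R)$. We
  find that the exceptional frequency exists and that
  $A=(1+o(1))R$. The resulting approximation of $q$ is $T/m$-periodic, so
  it also approximates
  \[
  q^s=(1-s)\,q+s\,q(\,\cdot+T/m),\qquad0\leq s\leq1.
  \]
  The $j$-th component of $q^s$ therefore has $2m$ zeros per period, with
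  slopes comparable to $\lambda R$, and $m$ is comparable to $\lambda$.
  Hence $\int_0^T(R/|q^s|)^{1/2}dt$ is uniformly bounded.

  By \eqref{hess} the difference $\zeta=q(\,\cdot+T/m)-q$ now satisfies
  $\ddot\zeta+\Omega^2\zeta=f$ with
  $\|f\|_{L^1}=o(\lambda)\|\zeta\|_{\infty}$. By \eqref{linear} it
  differs from a $T/m$-periodic loop by $o(1)\|\zeta\|_{\infty}$. But the
  average of $\zeta$ over the $m$ time shifts vanishes. So $\zeta=0$, and
  $T$ is not the minimal period of $q$.
\end{proof}


\end{document}
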